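\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\xx}{\mathbf x}
\newcommand{\rr}{\mathbf r}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\Hmax}{H_{\mathtt{max}}}
\newcommand{\Hmin}{H_{\mathtt{min}}}
\newcommand{\Hprod}{H_{\mathtt{prod}}}

\begin{document}
\title[Unconventional height functions: a short proof]{A short proof of the Fishman--Simmons theorems on unconventional height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
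Fishman and Simmons determined how well every point of $\R^d$ can be approximated by rational points when the height of a rational point is the maximum, the minimum, or the product of the denominators of its coordinates. For the maximum and $d\geq 3$, the answer involves an infinite scale of iterated logarithms. We give short, self-contained proofs of their theorems, including the general criterion for functions in a Hardy field. The main new step is a summation which reduces the problem to a single difference inequality with constant delay.
\end{abstract}
\maketitle

Let $d\geq 1$. For a point $\rr = (p_1/q_1,\ldots,p_d/q_d)\in\Q^d$ with coordinates in lowest terms, put
\[
\Hmax(\rr) = \max_i q_i,\qquad \Hmin(\rr) = \min_i q_i,\qquad \Hprod(\rr) = q_1\cdots q_d.
\]
Fishman and Simmons \cite{FS} found the analogues of Dirichlet's theorem in which one of these heights takes the place of the common denominator $\operatorname{lcm}(q_1,\ldots,q_d)$. Their principal result concerns $\Hmax$ in dimension $d\geq 3$, where they decide exactly which regular functions are rates of approximation valid at every point, and show that none of these rates is optimal. The metric theory of the three heights was later taken up by Hussain \cite{Hussain}.

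The only proof of the principal result that we know of is the original one. It encodes the continued fractions of the $d$ coordinates in a ``data progression'', determines the asymptotic structure of the relevant progressions, and compares two nonlinear recurrences by an induction with three interdependent parameters. The resulting error terms are handled by a theory of ``recursively integrable'' and ``ignorable'' functions. The purpose of this paper is to give a proof which needs none of this apparatus. No result of \cite{FS} is assumed. Apart from calculus, we use only the basic formulas for convergents and Hardy's theorem that the logarithmico-exponential functions form a Hardy field.

{\bf Convention 1.} We write $\psi_\beta(q) = q^{-\beta}$, and $\|\cdot\|$ is the maximum norm.

{\bf Convention 2.} The notations $X\lesssim Y$ and $Y\gtrsim X$ mean that $X\leq cY$ for a constant $c > 0$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $d$ and on the functions and points under discussion, but not on the running variables.

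{\bf Convention 3.} Monotonicity is meant in the weak sense. ``Eventually'' means ``for all large values of the variable''.

\section{Main results}

All four theorems of this section are due to Fishman and Simmons \cite[Theorems 1.1--1.4]{FS}, whose terminology we follow. The letter $H$ stands for one of the three heights.

\subsection{Exponents of irrationality}

\begin{definition*}
For $\xx\in\R^d\setminus\Q^d$, let $\omega_H(\xx)$ be the supremum of the numbers $\beta\geq 0$ for which the inequality $\|\xx - \rr\| < H(\rr)^{-\beta}$ has solutions $\rr\in\Q^d$ arbitrarily close to $\xx$. The \emph{exponent of irrationality} $\omega_d(H)$ is the infimum of $\omega_H$ over $\R^d\setminus\Q^d$.
\end{definition*}

For $d\geq 2$ we abbreviate
\[
\gamma = (d - 1)^{1/d},\qquad \alpha = \frac{d\gamma}{d - 1} = \frac{d}{(d - 1)^{(d - 1)/d}}.
\]

\begin{theorem}
\label{theoremexponents}
We have
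\begin{align}
\label{exponents1} \omega_d(\Hmax) &= \alpha \qquad (d\geq 2),\\
\label{exponents2} \omega_d(\Hmin) &= 2,\\
\label{exponents3} \omega_d(\Hprod) &= 2/d.
\end{align}
\end{theorem}

\subsection{More precise results}

\begin{definition*}
For $\psi:\N\to(0,\infty)$ and $\xx\in\R^d\setminus\Q^d$, put
\[
C_{H,\psi}(\xx) = \liminf_{\Q^d\ni\rr\to\xx}\frac{\|\xx - \rr\|}{\psi(H(\rr))}.
\]
With respect to $H$, the function $\psi$ is \emph{Dirichlet} if $C_{H,\psi}$ is everywhere finite, \emph{uniformly Dirichlet} if $C_{H,\psi}$ is bounded, and \emph{optimally Dirichlet} if $C_{H,\psi}$ is everywhere finite and not identically zero.
\end{definition*}

Since $\Hmax(\rr)\to\infty$ as $\rr\to\xx$, only the values of $\psi$ at large arguments affect $C_{\Hmax,\psi}$. Note also that
\begin{equation}
\label{omega}
\omega_d(H) = \sup\{\beta\geq 0 : \psi_\beta\text{ is Dirichlet with respect to }H\}.
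\end{equation}
Indeed, if $\|\xx - \rr\|\lesssim H(\rr)^{-\beta}$ along a sequence tending to $\xx$ and $0\leq\beta' < \beta$, then along that sequence $\|\xx - \rr\| = o(\|\xx - \rr\|^{\beta'/\beta}) = o(H(\rr)^{-\beta'})$. This gives ``$\geq$'', and ``$\leq$'' is clear.

\begin{theorem}
\label{theoremminprod}
The function $\psi_{2/d}$ is uniformly and optimally Dirichlet with respect to $\Hprod$. So is $\psi_2$ with respect to $\Hmin$ and, when $d\leq 2$, with respect to $\Hmax$.
\end{theorem}

A \emph{Hardy $L$-function} is a real function on a half-line $(t_0,\infty)$ built from the variable and real constants by finitely many arithmetic operations, exponentials, and logarithms.

\begin{theorem}
\label{theoremnooptimal}
If $d\geq 3$, then a Hardy $L$-function is never optimally Dirichlet with respect to $\Hmax$.
\end{theorem}

\begin{theorem}
\label{theoremHmax}
Let $d\geq 3$, $N\geq 1$, and $C\geq 0$. Writing $\log^{(i)}$ for the $i$-fold logarithm, define $\psi_{N,C}$ by
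\[
\frac{\log\psi_{N,C}(q)}{\log q} = -\alpha + \frac{d\gamma\log^2\gamma}{8}\left[\sum_{n = 2}^N\prod_{i = 2}^n(\log^{(i)}q)^{-2} + C\prod_{i = 2}^{N + 1}(\log^{(i)}q)^{-2}\right].
\]
Then $\psi_{N,C}$ is Dirichlet with respect to $\Hmax$ exactly when $C > 1$, and in that case it is not optimally Dirichlet.
\end{theorem}

The last two theorems are cases of a criterion for functions in a Hardy field \cite[Proposition 6.1]{FS}. We prove that criterion in full, as Proposition \ref{propositionHmax}.

\subsection{Techniques}

Write $\Psi(b) = -\log\psi(e^b)$. We show that, up to harmless errors, there is a point which is badly approximable with respect to $\Hmax$ and $\psi$ if and only if the inequality
\begin{equation}
\label{delay}
A_{n + 1} + A_{n + 1 - d}\leq\Psi(A_n)
\end{equation}
has an unbounded increasing solution. This inequality is implicit in \cite[\S4]{FS}. There $A_n$ runs through the logarithms of the denominators of the convergents, under the assumption that the $d$ coordinates supply these denominators in cyclic order. Three observations make the proof short.
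\begin{itemize}
\item[1.] Whatever the order in which the coordinates take their turns, the \emph{partial sums} of the logarithms satisfy \eqref{delay} (Lemma \ref{lemmasum}). Thus we never have to find out what a badly approximable point looks like.
\item[2.] We treat \eqref{delay} as a linear inequality for $A_n/\gamma^n$. Taking a moving average twice turns it into a second order difference inequality, with no error term.
\item[3.] In the critical range, each remaining error is smaller than the effect of a slight shift of the variable (see \eqref{shift}), so no perturbation theory is required.
\end{itemize}

We keep several ideas from \cite{FS}: the use of convergents, the cyclic construction of examples, the normalization \eqref{fpsi}, the Riccati equation and the linear interpolation of its discrete solutions, and the reduction to the critical range in \S\ref{subsectioncompletion}. The second observation has precedents in the theory of linear delay difference equations. Tang and Yu \cite{TangYu} reduced the critical case of that theory to a second order equation, and sharp oscillation criteria in this case are given in \cite{BBDS}. We do not use these results. The facts about differential equations that we need are classical \cite{Kneser,Hartman,Hille,Wintner}, and we include their proofs.

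\subsection{Summary of the paper}

Section \ref{sectionpreliminaries} relates approximation to \eqref{delay}, and Section \ref{sectionminprod} proves Theorem \ref{theoremminprod}. Section \ref{sectionnonoscillation} recalls two facts about the equation $u'' + fu = 0$. The results on $\Hmax$ for $d\geq 3$ are proved in Section \ref{sectionHmax}, and Section \ref{sectionquestions} records two questions.

\section{Preliminaries}
\label{sectionpreliminaries}

\subsection{Continued fractions}

The convergents $p_k/q_k$ of a real number $x = [a_0;a_1,a_2,\ldots]$ are in lowest terms. Their denominators satisfy $q_{-1} = 0$, $q_0 = 1$, and $q_k = a_kq_{k - 1} + q_{k - 2}$. If $p_k/q_k\neq x$, then there is a next convergent, and
\begin{equation}
\label{convergents}
\frac{1}{2q_kq_{k + 1}}\leq\left|x - \frac{p_k}{q_k}\right|\leq\frac{1}{q_kq_{k + 1}};
\end{equation}
see \cite[Theorems 1, 2, 9, and 13]{Khinchin}. Consequently
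\begin{equation}
\label{gap}
\left|x - \frac pq\right|\geq\frac{1}{2q_kq_{k + 1}}\qquad\text{whenever }1\leq q\leq q_{k + 1}/2,
\end{equation}
because either $p/q = p_k/q_k$, or else $|p/q - p_k/q_k|\geq 1/(qq_k)\geq 2/(q_kq_{k + 1})$.

\subsection{The delay inequality}

In this subsection $d\geq 1$, the function $\psi$ is positive on a half-line, and $\Psi(b) = -\log\psi(e^b)$.

\begin{lemma}
\label{lemmasum}
Suppose that $\Psi(b)/b$ is eventually increasing, and that $C_{\Hmax,\psi}(\xx) > 1$ for some $\xx\in\R^d\setminus\Q^d$. Then there are numbers $0 < B_1 < B_2 < \cdots$ whose partial sums $A_n = B_1 + \cdots + B_n$ eventually satisfy \eqref{delay}.
\end{lemma}
\begin{proof}
Let $D_i$ be the set of logarithms of denominators of convergents of $x_i$. The set $D = D_1\cup\cdots\cup D_d$ is unbounded. For $B\in D$, let $\rr(B)$ be the point whose $i$th coordinate is the last convergent of $x_i$ with denominator at most $e^B$. Then $\Hmax(\rr(B)) = e^B$, and $\rr(B)\to\xx$ as $B\to\infty$. So there is $\epsilon > 0$ such that
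\[
\|\xx - \rr(B)\|\geq e^{\epsilon - \Psi(B)}\qquad\text{for all large }B\in D.
\]

Start with a large $B_1\in D$. Given $B_k$, let $i_k$ be a coordinate at which the norm $\|\xx - \rr(B_k)\|$ is attained, and let $b_k$ and $B_{k + 1}$ be the consecutive elements of $D_{i_k}$ with $b_k\leq B_k < B_{k + 1}$. They exist because the norm is nonzero, and \eqref{convergents} gives
\begin{equation}
\label{onestep}
B_{k + 1} + b_k\leq\Psi(B_k) - \epsilon.
\end{equation}

Let $n > d$. For all but at most $d$ of the indices $j\leq n$, there is a least $k\in(j,n]$ with $i_k = i_j$, and different indices $j$ give different indices $k$. For such a pair, $B_{j + 1}$ is an element of $D_{i_k}$ not exceeding $B_k$, so $B_{j + 1}\leq b_k$. Since every $b_k$ is nonnegative and $(B_j)$ is increasing, it follows that
\[
b_1 + \cdots + b_n\geq B_2 + \cdots + B_{n + 1 - d} = A_{n + 1 - d} - B_1.
\]
Now sum \eqref{onestep} over $k\leq n$, using $\Psi(B_k)\leq B_k\Psi(A_n)/A_n$. The result is
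\[
A_{n + 1} + A_{n + 1 - d} - 2B_1\leq\Psi(A_n) - n\epsilon,
\]
which implies \eqref{delay} once $n\epsilon\geq 2B_1$.
\end{proof}

\begin{lemma}
\label{lemmaconstruction}
Suppose that $\Psi$ is eventually increasing, and that $(A_n)$ is an eventually increasing sequence tending to infinity such that
\[
\frac{\Psi(A_n) - A_{n + 1} - A_{n + 1 - d}}{n}\to\infty.
\]
Then $C_{\Hmax,\psi}(\xx) = \infty$ for some $\xx\in\R^d\setminus\Q^d$.
\end{lemma}
\begin{proof}
We may assume that $(A_n)$ is increasing and that $A_n = 0$ for $n\leq 0$. Put
\[
a_n = \lceil 2e^{A_n - A_{n - d}}\rceil,\qquad x_i = [0;a_i,a_{i + d},a_{i + 2d},\ldots]\quad(1\leq i\leq d).
\]
Let $Q_n$ be the denominator of the convergent ending with $a_n$, and let $Q_n = 1$ for $n\leq 0$. Thus $Q_{n - d}$ and $Q_n$ are consecutive denominators of one coordinate. From $a_nQ_{n - d}\leq Q_n\leq(a_n + 1)Q_{n - d}$ we obtain by induction
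\[
2e^{A_n}\leq Q_n\leq 4^ne^{A_n}\qquad(n\geq 1).
\]
Given $\rr\in\Q^d$ of large height, choose $n$ with $A_n\leq\log\Hmax(\rr) < A_{n + 1}$. Every denominator of $\rr$ is less than $Q_{n + 1}/2$, so \eqref{gap} gives $\|\xx - \rr\|\geq 1/(2Q_{n + 1 - d}Q_{n + 1})$. Therefore
\[
\log\frac{\|\xx - \rr\|}{\psi(\Hmax(\rr))}\geq\Psi(A_n) - A_{n + 1} - A_{n + 1 - d} - O(n),
\]
and the right side tends to infinity as $\rr\to\xx$.
\end{proof}

\begin{remark*}
The constants $\alpha$ and $\gamma$ can be read off from \eqref{delay}. For $\psi = \psi_\beta$ and $d\geq 2$, its characteristic polynomial is $z^d - \beta z^{d - 1} + 1$. This has a positive root exactly when $\beta\geq\alpha$, and $\gamma$ is a double root when $\beta = \alpha$. The double root is the reason that a second order equation appears below.
\end{remark*}

\subsection{Concavity}

A positive concave differentiable function $u$ on $[s_0,\infty)$ cannot have a negative slope, lies below its tangent lines, and satisfies $(s - s_0)u'(s)\leq u(s)$. Hence, eventually,
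\begin{equation}
\label{concave1}
0\leq\frac{u'(s)}{u(s)}\lesssim\frac1s\qquad\text{and}\qquad u(s)\lesssim s.
\end{equation}
For the same reasons, a positive concave sequence $(v_n)_{n\geq n_0}$ eventually satisfies
\begin{equation}
\label{concave2}
0\leq\frac{v_n}{v_{n - 1}} - 1\lesssim\frac1n\qquad\text{and}\qquad v_n\lesssim n.
\end{equation}

\section{Proof of Theorem \ref{theoremminprod} and formulas \eqref{exponents2}, \eqref{exponents3}}
\label{sectionminprod}

\begin{proof}[Proof of uniformity]
We show that $C_{H,\psi}\leq 1$ in each case. If this failed for $\Hmax$ and $\psi_2$ with $d\leq 2$, then Lemma \ref{lemmasum} would give $A_{n + 1} + A_{n - 1}\leq 2A_n$ for large $n$, contrary to $B_{n + 1} > B_n$.

For the other two heights we use an integral identity, which plays the role of the variance argument in \cite[\S3]{FS}. Consider first one real number $x$, with convergents $p_k/q_k$. Put $b_{-1} = 0$ and $b_k = \log q_k$ for $k\geq 0$; if $p_k/q_k = x$, put $b_{k + 1} = \infty$. The intervals $[b_{k - 1} + b_k,b_k + b_{k + 1})$ partition $[0,\infty)$. On the $k$th of them define
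\[
r(t) = p_k/q_k,\qquad h(t) = t - 2b_k.
\]
Then $|x - r(t)|\leq e^{-t}$ by \eqref{convergents}. The function $h$ vanishes at $0$, has slope $1$, and at $b_k + b_{k + 1}$ jumps from $b_{k + 1} - b_k$ to $b_k - b_{k + 1}$. So $h^2$ is continuous, and
\[
\int_0^T h(t)\,dt = \frac{h(T)^2}{2}\geq 0\qquad\text{for all }T\geq 0.
\]

Applying this to each coordinate of $\xx$, we obtain points $\rr(t)\to\xx$ and functions $h_1,\ldots,h_d$. The mean $\bar h$ of these functions has nonnegative integral over every $[0,T]$, so $\limsup_{t\to\infty}\bar h(t)\geq 0$. The claim follows, since
\[
\|\xx - \rr(t)\|\,\Hmin(\rr(t))^2\leq\|\xx - \rr(t)\|\,\Hprod(\rr(t))^{2/d}\leq e^{-\bar h(t)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of optimality]
As in \cite{FS}, we take badly approximable coordinates. Since $|\sqrt2 - p/q|\gtrsim q^{-2}$, the point $\xx = (\sqrt2,\ldots,\sqrt2)$ satisfies
\[
\|\xx - \rr\|\gtrsim\Hmin(\rr)^{-2}\geq\Hprod(\rr)^{-2/d}\geq\Hmax(\rr)^{-2}.\qedhere
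\]
\end{proof}

All three heights tend to infinity as $\rr$ approaches this point, so no larger exponent gives a Dirichlet function. By \eqref{omega}, this proves \eqref{exponents2}, \eqref{exponents3}, and the case $d = 2$ of \eqref{exponents1}.

\section{The class of nonoscillatory equations}
\label{sectionnonoscillation}

\begin{definition*}
Let $\NN$ be the class of continuous real functions $f$, each defined on a half-line, for which $u'' + fu = 0$ has an eventually positive solution.
\end{definition*}

Membership in $\NN$ is unaffected by replacing $f(s)$ with $f(s + 1)$, or with $\lambda^2f(\lambda s)$ where $\lambda > 0$. The next lemma is the Riccati criterion, as in Wintner \cite{Wintner}.

\begin{lemma}
\label{lemmariccati}
A continuous function $f$ belongs to $\NN$ if and only if some continuous, piecewise $C^1$ function $g$ satisfies $g' + g^2 + f\leq 0$ on a half-line $[a,\infty)$. In particular, a continuous function which is eventually bounded above by a member of $\NN$ belongs to $\NN$.
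\end{lemma}
\begin{proof}
If $u$ is a positive solution, then $g = u'/u$ satisfies $g' + g^2 + f = 0$. Conversely, given $g$, let $u$ be the solution with $u(a) = 0$ and $u'(a) = 1$. Then
\[
(uu' - gu^2)' = (u' - gu)^2 - (g' + g^2 + f)u^2\geq(u' - gu)^2.
\]
The right side equals $1$ at $a$. Hence $uu' - gu^2 > 0$ on $(a,\infty)$, and $u$ has no zero there.
\end{proof}

\begin{remark}
\label{remarkrecint}
In \cite{FS}, a continuous function $f\geq 0$ is called \emph{recursively integrable} if $g' + g^2 + f = 0$ has a nonnegative solution on a half-line. This is equivalent to $f\in\NN$, by Lemma \ref{lemmariccati} and \eqref{concave1}.
\end{remark}

For $C\geq 0$, define
\[
F_{0,C}(s) = \frac{C - 1}{4},\qquad F_{N,C}(s) = \frac{1}{s^2}\left[\frac14 + F_{N - 1,C}(\log s)\right]\quad(N\geq 1).
\]
Thus $F_{1,C}(s) = C/(4s^2)$. The following test is that of Kneser \cite{Kneser} when $N = 1$; for general $N$ see Hartman \cite{Hartman} and Hille \cite{Hille}.

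\begin{lemma}
\label{lemmascale}
We have $F_{N,C}\in\NN$ if and only if $C\leq 1$.
\end{lemma}
\begin{proof}
A constant belongs to $\NN$ exactly when it is nonpositive, which settles the case $N = 0$. The general case follows by induction, because the substitution $u(s) = \sqrt s\,U(\log s)$ gives
\[
(u'' + F_{N,C}u)(s) = s^{-3/2}\,(U'' + F_{N - 1,C}U)(\log s).\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{theoremnooptimal} and \ref{theoremHmax} and formula \eqref{exponents1}}
\label{sectionHmax}

From now on $d\geq 3$, so that $\gamma > 1$. A \emph{Hardy field} is a field of germs at $+\infty$ of differentiable real functions which is closed under differentiation. A nonzero element is invertible, so it eventually has constant sign. Hence any two elements are eventually comparable, and every element is eventually monotone. As in \cite{FS}, we fix a Hardy field $\HH$ which contains the Hardy $L$-functions and is closed under composition. By a theorem of Hardy \cite{Hardy}, the $L$-functions themselves form such a field.

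To a positive function $\psi$ we attach
\begin{equation}
\label{fpsi}
f_\psi(s) = \frac{2}{d\gamma}\left[\alpha + \frac{\log\psi(e^{\gamma^s})}{\gamma^s}\right],
\quad\text{so that}\quad
\frac{\Psi(b)}{b} = \alpha - \frac{d\gamma}{2}f_\psi(\log_\gamma b).
\end{equation}

\begin{proposition}
\label{propositionHmax}
Let $\psi\in\HH$ be positive.
\begin{itemize}
\item[(i)] If $f_\psi\in\NN$, then $C_{\Hmax,\psi}(\xx) = \infty$ for some $\xx\in\R^d\setminus\Q^d$.
\item[(ii)] If $f_\psi\notin\NN$, then $C_{\Hmax,\psi}(\xx) = 0$ for all $\xx\in\R^d\setminus\Q^d$.
\end{itemize}
\end{proposition}

\begin{remark*}
Thus the conditions ``$\psi$ is Dirichlet'', ``$\psi$ is uniformly Dirichlet'', ``$C_{\Hmax,\psi}\equiv 0$'', and ``$f_\psi\notin\NN$'' are equivalent. Negative functions belong to $\NN$, so by Remark \ref{remarkrecint} the last condition says that $f_\psi$ is eventually nonnegative and is not recursively integrable. This is the form of the statement in \cite[Proposition 6.1]{FS}.
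\end{remark*}

\begin{proof}[Deduction of Theorems \ref{theoremnooptimal} and \ref{theoremHmax} and formula \eqref{exponents1}]
In neither case of the proposition is $\psi$ optimally Dirichlet, which gives Theorem \ref{theoremnooptimal}. The bracket in Theorem \ref{theoremHmax} equals $4F_{N,C}(\log\log q)$, so $f_{\psi_{N,C}}(s) = \lambda^2F_{N,C}(\lambda s)$ with $\lambda = \log\gamma$. That theorem therefore follows from Lemma \ref{lemmascale}. Finally, $f_{\psi_\beta}$ is the constant $2(\alpha - \beta)/(d\gamma)$. So $\psi_\beta$ is Dirichlet exactly when $\beta < \alpha$, and \eqref{omega} gives \eqref{exponents1}.
\end{proof}

Write $f = f_\psi$. We first prove the proposition with the hypothesis $\psi\in\HH$ replaced by
\begin{equation}
\label{critical}
f\in C^1,\qquad f(s)\to 0,\qquad -f'(s)\asymp s^{-3}\qquad(s\to\infty).
\end{equation}
The case $\psi\in\HH$ is deduced in \S\ref{subsectioncompletion}. All assertions below refer to large values of the variables. By \eqref{critical}, $f$ is decreasing and $f(s)\asymp s^{-2}$. So $\Psi(b)/b$ and $\Psi(b)$ are positive and increasing, and the lemmas of Section \ref{sectionpreliminaries} apply. Moreover,
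\begin{equation}
\label{shift}
f(s) - f(s + h)\gtrsim h/s^3\qquad(0\leq h\leq s).
\end{equation}

For a sequence $y$, put
\[
(\Lambda y)_n = \binom d2^{-1}\big[(d - 1)y_{n + 1} - dy_n + y_{n + 1 - d}\big].
\]
Since $\gamma^{1 - d} = \gamma/(d - 1)$ and $\alpha = d\gamma/(d - 1)$, the substitution $A_n = \gamma^ny_n$ yields the identity
\begin{equation}
\label{identity}
A_{n + 1} + A_{n + 1 - d} - \Psi(A_n) = \frac{d\gamma^{n + 1}}{2}\big[(\Lambda y)_n + f(\log_\gamma A_n)\,y_n\big].
\end{equation}

\subsection{Proof of (i) under the assumption \eqref{critical}}

Let $u$ be a positive solution of $u'' + fu = 0$. It is concave, so \eqref{concave1} holds. It tends to infinity, since $u'(s)\geq u'(s) - u'(2s) = \int_s^{2s}fu\gtrsim 1/s$. Take $y_n = u(n)$ and $A_n = \gamma^ny_n$.

By \eqref{concave1} and \eqref{critical}, we have $u''' = -f'u - fu' = O(y_n/n^3)$ on $[n + 1 - d,n + 1]$. Taylor's formula therefore gives
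\[
(\Lambda y)_n = u''(n) + O(y_n/n^3) = \big[-f(n) + O(n^{-3})\big]y_n.
\]
On the other hand, $\log_\gamma A_n = n + h_n$, where $h_n = \log_\gamma y_n$ tends to infinity and is $O(\log n)$. By \eqref{shift}, there is $c > 0$ such that
\[
(\Lambda y)_n + f(n + h_n)y_n\leq\frac{O(1) - ch_n}{n^3}\,y_n\leq-\frac{1}{n^3}.
\]
Now \eqref{identity} shows that $\Psi(A_n) - A_{n + 1} - A_{n + 1 - d}\geq\gamma^n/n^3$, and Lemma \ref{lemmaconstruction} provides the required point. \qed

\subsection{Proof of (ii) under the assumption \eqref{critical}}

Suppose that $C_{\Hmax,\psi}(\xx) > 0$ for some $\xx\in\R^d\setminus\Q^d$. We must show that $f\in\NN$.

Replacing $f(s)$ by $f(s + 1)$ affects neither \eqref{critical} nor membership in $\NN$. By \eqref{fpsi} and \eqref{shift}, it lowers $\log\psi(e^{\gamma^s})$ by an amount $\gtrsim\gamma^s/s^3$, which tends to infinity. So we may assume that $C_{\Hmax,\psi}(\xx) = \infty$. Lemma \ref{lemmasum} and \eqref{identity} then give a sequence $A_n = \gamma^ny_n$, increasing to infinity, such that
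\begin{equation}
\label{linear}
(\Lambda y)_n\leq-\phi_ny_n,\qquad\text{where }\phi_n = f(\log_\gamma A_n).
\end{equation}
The sequence $(\phi_n)$ is positive and decreasing.

\medskip
{\bf Step 1: Averaging.} Consider the second difference $(\delta^2y)_n = y_{n + 1} - 2y_n + y_{n - 1}$ and the moving average
\[
(My)_n = \binom d2^{-1}\sum_{j = 0}^{d - 2}(d - 1 - j)\,y_{n - j},
\]
whose weights are positive and sum to $1$. These two operators commute. Taking one more difference in
\[
\binom d2\big[(My)_n - (My)_{n - 1}\big] = (d - 1)y_n - y_{n - 1} - \cdots - y_{n + 1 - d}
\]
shows that $\delta^2M = \Lambda$.

Put $w = My$ and $v = Mw$. By \eqref{linear}, the positive sequence $w$ is concave. So $w$ is increasing by \eqref{concave2}, whence $v_n\leq w_n$; and also $y_n\lesssim w_n\lesssim n$. Apply $M$ to \eqref{linear}. Since $\phi_{n - j}\geq\phi_n$ for $j\geq 0$, we get
\begin{equation}
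\label{secondorder}
(\delta^2v)_n = (M\Lambda y)_n\leq-\phi_nw_n\leq-\phi_nv_n.
\end{equation}

\medskip
{\bf Step 2: Interpolation.} By \eqref{secondorder} and \eqref{concave2}, the numbers $g_n = v_n/v_{n - 1} - 1$ satisfy $0\leq g_n\lesssim 1/n$. Dividing \eqref{secondorder} by $v_n$ gives $g_{n + 1} - 1 + (1 + g_n)^{-1}\leq-\phi_n$, and so
\[
g_n - g_{n + 1}\geq g_n^2 + \phi_n - O(n^{-3}).
\]
Let $s_n = n + 3\log_\gamma n$. Since $y_n\lesssim n$, we have $\log_\gamma A_n\leq s_n - \log_\gamma n$. Hence \eqref{shift} gives $\phi_n - f(s_n)\gtrsim(\log n)/n^3$, a gain which outweighs any error of size $O(n^{-3})$. As $s_{n + 1} - s_n = 1 + O(1/n)$ and $g_n^2 + f(s_n) = O(n^{-2})$, we conclude that
\[
g_n - g_{n + 1}\geq(s_{n + 1} - s_n)\big(g_n^2 + f(s_n)\big).
\]
Let $g$ be the piecewise linear function with nodes $g(s_n) = g_n$. On $(s_n,s_{n + 1})$ we have $0\leq g\leq g_n$ and $f\leq f(s_n)$, so $-g'\geq g^2 + f$. By Lemma \ref{lemmariccati}, $f\in\NN$. \qed

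\subsection{Completion of the proof of Proposition \ref{propositionHmax}}
\label{subsectioncompletion}

Let $\psi_-$ and $\psi_+$ correspond under \eqref{fpsi} to $f_-(s) = 1/(4s^2)$ and $f_+(s) = 1/s^2$. Both $f_-$ and $f_+$ satisfy \eqref{critical}, and Lemma \ref{lemmascale} shows that $f_-\in\NN$ and $f_+\notin\NN$. So $C_{\Hmax,\psi_-}$ takes the value $\infty$, while $C_{\Hmax,\psi_+}\equiv 0$.

Now let $\psi\in\HH$. Then $f = f_\psi\in\HH$, so one of the following holds eventually.
\begin{itemize}
\item $f\leq f_-$. Then $f\in\NN$ by Lemma \ref{lemmariccati}, and (i) holds because $\psi\leq\psi_-$.
\item $f\geq f_+$. Then $f\notin\NN$ by Lemma \ref{lemmariccati}, and (ii) holds because $\psi\geq\psi_+$.
\item $f_- < f < f_+$. Then $f - f_-$ and $f_+ - f$ are positive, eventually monotone, and tend to zero, so they eventually decrease. This means that $1/(2s^3)\leq-f'(s)\leq 2/s^3$. Thus \eqref{critical} holds, and this case has been treated above. \qed
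\end{itemize}

\section{Open questions}
\label{sectionquestions}

The arguments given here do not settle the following two points.

\begin{question}
For $d\geq 3$, the criterion ``$\psi$ is Dirichlet with respect to $\Hmax$ if and only if $f_\psi\notin\NN$'' holds under \eqref{critical}, with no reference to Hardy fields. What is the correct criterion if $f_\psi$ is only assumed to be positive and decreasing?
\end{question}

\begin{question}
Section \ref{sectionminprod} shows that $\sup_\xx C_{\Hprod,\psi_{2/d}}(\xx)\leq 1$. For $d = 1$ the supremum is Hurwitz's constant $1/\sqrt5$. What is its value for $d\geq 2$?
\end{question}

\end{document}
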